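\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dt}[1]{\textsf{#1}}
\newcommand{\FA}{\mathrm{A}}
\newcommand{\FS}{\mathrm{B}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
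\DeclareMathOperator{\ad}{ad}

\title{\sc Cyclic amenability and higher cocycles for Fourier algebras of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using an estimate for oscillatory integrals, we determine all locally compact groups $G$ whose Fourier algebra is cyclically amenable. They are the groups whose identity component is abelian, or is the direct product of a real Heisenberg group and an abelian group. This completes results of Choi--Ghandehari (JFA, 2014), decides the cases left open by Losert, and shows that weak and cyclic amenability differ for Fourier algebras. The main step is to prove that a smooth, compactly supported vector field on a Lie group defines a bounded derivation from the Fourier algebra to its dual exactly when it is tangent to the derived algebra.

As a second application, we construct non-zero alternating cyclic cocycles of every degree $1,\dots,n-1$ on the Fourier algebras of $\SU(n)$ and $\SL_n(\Real)$.
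\end{abstract}

\section{Introduction}

\subsection*{Background and earlier work}
Derivations on a Banach function algebra measure how much differentiability its norm enforces. An element of the Fourier algebra $\FA(G)$ of a Lie group need not have a derivative at any prescribed point, but when $G$ is non-abelian certain averages of its derivatives may still make sense. Two notions record the absence of such behaviour. A commutative Banach algebra is \dt{weakly amenable}, in the sense of Bade, Curtis and Dales \cite{BCD}, if every bounded derivation into its dual is zero. It is \dt{cyclically amenable}, in the sense of Gr{\o}nb{\ae}k \cite{Gro}, if this holds for the \dt{cyclic} derivations, those which are antisymmetric as bilinear forms. Producing a non-zero cyclic derivation is thus a stronger achievement than disproving weak amenability.

The first non-zero derivation of this kind on a Fourier algebra was found by Johnson \cite{J94}, for $\mathrm{SO}(3)$. Plymen \cite{Ply} and Forrest, Samei and Spronk \cite{FSS} carried it over to all non-abelian compact connected groups. Choi and Ghandehari \cite{CG1} then constructed cyclic derivations for the real $ax+b$ group and the reduced Heisenberg group. They deduced that cyclic amenability fails for connected semisimple Lie groups, and that a $1$-connected Lie group for which it holds must be solvable and have no closed $ax+b$ subgroup.

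Weak amenability has since been settled. Forrest and Runde \cite{FR} had shown that $\FA(G)$ is weakly amenable when the identity component $G_e$ is abelian. The converse was proved for $1$-connected nilpotent groups in \cite{CG2}, for Lie groups by Lee, Ludwig, Samei and Spronk \cite{LLSS}, and in general by Losert \cite{Los}. These results do not settle cyclic amenability. Losert obtains cyclic derivations for Heisenberg groups with compactified centre, and points out \cite[\S6, Remark~(a)]{Los} that the question remains for the other minimal non-abelian connected groups. These are the Heisenberg group, the Gr\'elaud groups, and the motion group of the plane with its covers and solenoidal versions.

Less is known in higher degrees. Choi \cite{Ch} gave the first non-zero alternating $2$-cocycles on Fourier algebras, by combining derivations on the two factors of a direct product. His examples include $\SU(n)$ and $\SL_n(\Real)$ for $n\geq4$.

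\subsection*{Summary of the results}
Let $\bbH_n$ be the $1$-connected Heisenberg group of dimension $2n+1$. Our main result (Theorem~\ref{t:main}) applies to every locally compact group $G$:
\begin{quote}\itshape
$\FA(G)$ is cyclically amenable if and only if $G_e$ is abelian or $G_e\cong\bbH_n\times M$ for some $n\geq1$ and some connected, locally compact abelian group $M$.
\end{quote}
In particular $\FA(\bbH_1)$ is cyclically amenable without being weakly amenable, whereas all the other groups in Losert's list carry non-zero cyclic derivations.

The constructions cited above rest on the representation theory of particular groups. Ours rests on one local estimate, valid for all Lie groups and all unitary representations. Section~\ref{s:revisit} explains its origin. In Section~\ref{s:derived} we prove it, find exactly which directions of differentiation give bounded derivations, and obtain a cyclic derivation whenever the derived algebra has dimension at least two. Section~\ref{s:heis} treats the exceptional groups, and Section~\ref{s:general} assembles the classification. A new proof of Losert's theorem comes out along the way.

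The estimate also controls derivatives of higher order, up to half the least dimension of a non-trivial coadjoint orbit. In Section~\ref{s:higher} we use this to construct alternating cocycles of arbitrary degree. For $\SU(n)$ and $\SL_n(\Real)$ we reach degree $n-1$, and we show that every positive integer is the top degree of an alternating cocycle on some Fourier algebra.

The use of a weighted integral of a Lie derivative is taken from \cite[\S2]{LLSS}. First-order bounds of this kind are proved there for particular directions in five families of groups, and Choi \cite{Ch} observed that they yield derivations into $\FA(G)^*$. Our passage from locally compact groups to Lie groups follows \cite[\S2]{Los}. Other borrowed ideas are credited where they occur.

\section{Preliminaries}

\subsection{Derivations as bilinear forms}
Let $A$ be a commutative Banach algebra. We identify maps $A\to A^*$ with bilinear forms on $A$.

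\begin{dfn}
A \dt{derivation on $A$} is a bounded bilinear form $D$ such that
\begin{equation}\label{eq:leibniz}
D(ab,c)=D(a,bc)+D(b,ac)\qquad(a,b,c\in A).
\end{equation}
It is \dt{cyclic} if $D(a,b)=-D(b,a)$ for all $a,b\in A$.
\end{dfn}

A bounded form satisfying \eqref{eq:leibniz} on a dense subalgebra extends to a derivation, and derivations can be pulled back along bounded homomorphisms. Both operations preserve antisymmetry.

\subsection{Coefficient functions and Fourier algebras}
Our reference is \cite{Eym}. Representations are unitary and strongly continuous, $\lambda$ is the left regular representation, and integrals over groups use left Haar measure. As in \cite{CG1}, we write
\[ (\xi*_\pi\eta)(g)=\pair{\pi(g)\xi}{\eta}. \]
These functions form the Fourier--Stieltjes algebra $\FS(G)$. The norm $\norm{u}_\FS$ is the least value of $\norm\xi\norm\eta$ over all such expressions for $u$. The coefficient functions of $\lambda$ form the closed ideal $\FA(G)$. It is a regular function algebra on $G$, its compactly supported elements are dense, and translations act on it by isometric automorphisms, continuously in norm on each element.

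A continuous homomorphism $\iota:L\to G$ induces a contractive homomorphism $\FA(G)\to\FS(L)$, $u\mapsto u\circ\iota$. When $\iota$ is the inclusion of a closed subgroup, the range is $\FA(L)$ \cite{Herz}. Hence \emph{cyclic amenability of the Fourier algebra passes to closed subgroups}.

\begin{lem}[Derivations are local]\label{l:local}
Let $D$ be a derivation on $\FA(G)$ and let $u,v\in\FA(G)$, with $v$ compactly supported. If $u$ is constant on a neighbourhood of $\supp v$, then $D(u,v)=0$.
\end{lem}

\begin{proof}
Suppose first that the constant is $0$. Choose $w\in\FA(G)$ with $wv=v$ and $wu=0$. Then $0=D(uw,v)=D(u,v)+D(w,uv)=D(u,v)$. If the constant is $1$, the first case gives $D(u,v)=D(u^2,v)=2D(u,uv)=2D(u,v)$. Scaling covers the other constants.
\end{proof}

\begin{cor}\label{c:open}
If $H$ is an open subgroup of $G$ and $\FA(H)$ is cyclically amenable, then so is $\FA(G)$.
\end{cor}

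\begin{proof}
Let $D$ be a cyclic derivation on $\FA(G)$. By density and linearity it suffices to show that $D(u,v)=0$ when each of $u,v$ has compact support within one left coset of $H$. For different cosets, use Lemma~\ref{l:local}. For equal cosets, note that the elements of $\FA(G)$ supported in a given coset form an algebra isomorphic to $\FA(H)$.
\end{proof}

\subsection{Notation for Lie groups}
Let $G$ be a Lie group with Lie algebra $\fg$. We put $\fd=[\fg,\fg]$, $d=\dim\fg$ and $m=\dim\fd$, and fix a basis $Z_1,\dots,Z_d$ of $\fg$ whose first $m$ members span $\fd$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq:BCH}
\log(gh)-\log g-\log h\in\fd\qquad\text{for $g,h$ near $e$.}
\end{equation}

Each $X\in\fg$ acts as the left-invariant vector field $Xu(g)=\frac{d}{dt}u(g\exp tX)|_{t=0}$. Its transpose $X^\top$ with respect to Haar measure is $-X$ plus a constant. If $\xi$ is a smooth vector then $X(\xi*_\pi\eta)=(d\pi(X)\xi)*_\pi\eta$. A \dt{word of length $k$} is an operator $X_1\cdots X_k$ with all $X_i\in\fd$; we allow $k=0$.

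The subalgebra $\FS^\infty(G)=\FS(G)\cap C^\infty(G)$ is dense in $\FS(G)$, since $\xi*_\pi\eta$ is smooth as soon as one of $\xi,\eta$ is a smooth vector. Also, $C_c^\infty(G)$ embeds continuously and densely in $\FA(G)$ \cite[(3.26)]{Eym}.

\begin{dfn}
For non-abelian $\fg$, let $2r(\fg)$ be the least rank of the alternating form $(X,Y)\mapsto\omega([X,Y])$ on $\fg$, as $\omega$ ranges over $\fd^*\setminus\{0\}$.
\end{dfn}

None of these forms vanishes, so $r(\fg)$ is an integer and $r(\fg)\geq1$. Only this inequality is needed for the main theorem.

\section{Revisiting the orthogonality relations}\label{s:revisit}
For the reduced Heisenberg group, the bound in \cite[\S6]{CG1} comes from a cancellation. Differentiating a coefficient function of the $n$th Schr\"odinger representation along the centre costs a factor $|n|$, and the orthogonality relations return a factor $|n|^{-1}$. We describe another source for the second factor, which does not involve irreducible representations.

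Let $G$ be any locally compact group, and put $c(s,t)=t^{-1}s^{-1}ts$. Given $u=\xi*_\pi\eta$ and $v=\xi'*_\sigma\eta'$, define functions $G\times G\to\overline{\cH_\pi}\otimes\cH_\sigma$ by
\begin{equation}\label{eq:EF}
F(t,q)=\overline{\pi(tq)^{-1}\eta}\otimes\sigma(t)\xi',\qquad
E_\xi(s,q)=\overline{\pi(sq)^{-1}\xi}\otimes\sigma(s)\eta'.
\end{equation}

\begin{lem}[A twisted factorization]\label{l:factor}
For all $s,t,q\in G$,
\[ (uv)(s^{-1}t)=\pair{F(t,c(s,t)q)}{E_\xi(s,q)}. \]
\end{lem}

\begin{proof}
For any $q'$ we have $\pair{F(t,q')}{E_\xi(s,q)}=u(tq'q^{-1}s^{-1})\,v(s^{-1}t)$. Now use $t\,c(s,t)\,s^{-1}=s^{-1}t$.
\end{proof}

This is the familiar Herz--Schur factorization of coefficient functions, performed on opposite sides for $u$ and for $v$. It shows that averages of $uv$ are governed by the operator
\begin{equation}\label{eq:model}
F\longmapsto\int F(t,c(s,t)q)\,dt ,
\end{equation}
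in which $q$ may be confined to the commutator subgroup.

For the reduced Heisenberg group, let $s,t$ range over $\Real^2$ and $q$ over the central circle. On functions of frequency $n\neq0$ in $q$, the operator \eqref{eq:model} has kernel $e^{2\pi in(t_1s_2-t_2s_1)}$, so it is $|n|^{-1}$ times a unitary on $L^2(\Real^2)$. In other words, it gains one derivative in $q$. We shall prove that a localized version of \eqref{eq:model} gains $r(\fg)$ derivatives on any Lie group.

\section{Differentiation along the derived algebra}\label{s:derived}
Throughout this section $G$ is a Lie group.

\paragraph{Outline of the argument.}
We first prove a smoothing lemma in Euclidean space. We apply it to \eqref{eq:model} in exponential coordinates, and move the derivatives that it gains from $q$ onto $u$. A separate argument with local characters excludes all directions outside $\fd$. Finally, two directions in $\fd$ are combined to give an antisymmetric form.

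\subsection{A smoothing lemma}
The following is H\"ormander's theorem \cite{Hor}, in a version allowing additional variables. The proof is recalled in the appendix.

\begin{prop}[H\"ormander]\label{p:hormander}
Let $\Phi(z,w)$ be smooth and real-valued on an open set $O\subseteq\Real^N\times\Real^N$, and let $a\in C_c^\infty(O)$. Suppose that $(\partial^2\Phi/\partial z_i\partial w_j)$ has rank at least $\rho$ on $\supp a$. Then for $R\geq1$ the operator on $L^2(\Real^N)$ with kernel $e^{iR\Phi}a$ has norm at most $CR^{-\rho/2}$, with $C$ independent of $R$.
\end{prop}

\begin{lem}[Smoothing]\label{l:smoothing}
Let $U\subseteq\Real^d\times\Real^d\times\Real^m$ be open, let $\Gamma:U\to\Real^m$ be smooth, and let $r\geq1$ be an integer. Suppose that for all $(x,y,p)\in U$ and $\omega\in\Real^m\setminus\{0\}$, the mixed Hessian of $\omega\cdot\Gamma(x,y,p)$ with respect to $(x,p)$ and $(y,\omega)$ has rank at least $m+2r$. Given $a\in C_c^\infty(U)$, put
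\[ TF(x,p)=\int a(x,y,p)\,F(y,\Gamma(x,y,p))\,dy . \]
Then there is a constant $C$ such that
\[ \norm{\partial_p^\alpha TF}_2\leq C\norm F_2\qquad(|\alpha|\leq r) \]
for every Hilbert space $\cH$ and every $F\in C_c^\infty(\Real^d\times\Real^m;\cH)$.
\end{lem}

\begin{proof}
Expanding in an orthonormal basis reduces us to scalar $F$. Let $\widehat F(y,\nu)$ be the unitary Fourier transform in the last $m$ variables. Let $P_0$ be the orthogonal projection onto frequencies $|\nu|<1$, and for $j\geq1$ let $P_j$ be that onto $2^{j-1}\leq|\nu|<2^j$. Put $F_j=P_jF$. We claim that for every multi-index $\alpha$,
\begin{equation}\label{eq:dyadic}
\norm{\partial_p^\alpha TF_j}_2\leq C_\alpha2^{j(|\alpha|-r)}\norm{F_j}_2\qquad(j\geq0).
\end{equation}
For $j=0$ this holds because each derivative of $F_0(y,\cdot)$ is bounded by a constant times $\norm{F_0(y,\cdot)}_2$, and $a$ has compact support. For $j\geq1$ put $R=2^j$, and fix $\chi\in C_c^\infty(\Real^m\setminus\{0\})$ equal to $1$ on $\frac12\leq|\omega|\leq1$. Fourier inversion gives
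\[ TF_j(x,p)=(2\pi)^{-m/2}R^m\iint e^{iR\,\omega\cdot\Gamma(x,y,p)}a(x,y,p)\chi(\omega)\,\widehat{F_j}(y,R\omega)\,dy\,d\omega . \]
Applying $\partial_p^\alpha$ replaces $a\chi$ by $\sum_{k\leq|\alpha|}R^ka_k$, where the $a_k$ are smooth, independent of $R$, and supported in $\supp a\times\supp\chi$. The function $\widehat{F_j}(y,R\omega)$ has $L^2$-norm $R^{-m/2}\norm{F_j}_2$. So Proposition~\ref{p:hormander} yields
\[ \norm{\partial_p^\alpha TF_j}_2\leq C_\alpha R^{m+|\alpha|}R^{-(m+2r)/2}R^{-m/2}\norm{F_j}_2, \]
which is \eqref{eq:dyadic}.

For $l\leq j$, the case $\alpha=0$ gives $\norm{P_lTF_j}_2\leq C2^{-jr}\norm{F_j}_2$. For $l>j$, the cases $|\alpha|=r+1$ give $\norm{P_lTF_j}_2\leq C2^{-l(r+1)}2^j\norm{F_j}_2$. Since $r\geq1$, in both cases
\[ 2^{lr}\norm{P_lTF_j}_2\leq C2^{-|j-l|}\norm{F_j}_2 . \]
The series $\sum F_j$ converges uniformly to $F$, so $\sum TF_j$ converges to $TF$ in $L^2$. Young's inequality for sequences now gives $\sum_l2^{2lr}\norm{P_lTF}_2^2\leq C\norm F_2^2$, and the lemma follows from Plancherel's theorem.
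\end{proof}

\subsection{Estimates for coefficient functions}

\begin{prop}[The main estimate]\label{p:key}
Suppose that $\fg$ is non-abelian. Let $\varphi\in C_c^\infty(G)$ and let $W$ be a word of length at most $r=r(\fg)$. Then there is a constant $C$ such that
\[ \Bigl|\int_G\varphi\,(Wu)\,v\Bigr|\leq C\norm u_\FS\norm v_\FS\qquad(u,v\in\FS^\infty(G)). \]
\end{prop}

\begin{proof}
By a partition of unity and left translation, we may suppose that $\varphi$ is supported in a small neighbourhood of $e$, to be specified below. Integration by parts shows that, for either argument fixed in $\FS^\infty(G)$, the integral is continuous in the other for the supremum norm. Approximating one argument at a time, we see that it suffices to find a uniform bound when $u=\xi*_\pi\eta$ and $v=\xi'*_\sigma\eta'$ with all four vectors smooth and of norm one.

\smallskip\noindent\emph{Step 1: the rank condition.}
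Identify $\fg$ with $\Real^d$ and $\fd$ with $\Real^m$. For small $x,y\in\fg$ and $p\in\fd$, write $s=\exp x$ and $t=\exp y$, and set
\[ \Gamma(x,y,p)=\log\bigl(c(s,t)\exp p\bigr). \]
This lies in $\fd$ by \eqref{eq:BCH}. We have $\Gamma(0,y,p)=\Gamma(x,0,p)=p$, and $\Gamma(x,y,0)=[y,x]$ up to terms of third order. At $x=y=p=0$, therefore, the mixed Hessian of $\Phi=\omega\cdot\Gamma$ is
\[
\begin{pmatrix}\partial_x\partial_y\Phi&\partial_x\partial_\omega\Phi\\ \partial_p\partial_y\Phi&\partial_p\partial_\omega\Phi\end{pmatrix}
=\begin{pmatrix}\bigl(\omega\cdot[Z_j,Z_i]\bigr)_{i,j}&0\\0&I_m\end{pmatrix}.
\]
Its rank is at least $m+2r$ when $\omega\neq0$. Rank is lower semicontinuous and the unit sphere is compact. So the same bound holds for $|\omega|=1$ and $(x,y,p)$ in a product $U$ of three small balls about $0$. Multiplying $\omega$ by a positive number only rescales the first $d$ columns. Thus $\Gamma$ satisfies the hypothesis of Lemma~\ref{l:smoothing} on $U$.

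\smallskip\noindent\emph{Step 2: the amplitude.}
Write Haar measure near $e$ as $J(y)\,dy$ in exponential coordinates. Choose $b\in C_c^\infty(\fg\times\fd)$ with integral $1$, and put
\[ a(x,y,p)=b(x,p)\,\varphi(s^{-1}t)\,J(y). \]
If $b$ and $\varphi$ are supported close enough to $0$ and $e$, then $a\in C_c^\infty(U)$, and left invariance gives
\begin{equation}\label{eq:unfold}
\int_G\varphi f=\iiint a(x,y,p)f(s^{-1}t)\,dy\,dx\,dp\qquad(f\in C(G)).
\end{equation}
Let $T$ be the operator determined by $\Gamma$ and $a$.

\smallskip\noindent\emph{Step 3: transferring the derivatives.}
Regard the functions in \eqref{eq:EF} as functions $F(y,p)$ and $E_\xi(x,p)$, by putting $q=\exp p$. They are smooth and their values are unit vectors. Multiply $F$ by a fixed test function equal to $1$ on the compact set $\{(y,\Gamma(x,y,p)):(x,y,p)\in\supp a\}$. This leaves $TF$ unchanged, and makes $\norm F_2$ a constant independent of $u$ and $v$.

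For $X\in\fd$ we have
\[ \pi(s\exp p)^{-1}\pi(\exp\tau X)=\pi\bigl(s\exp(-\tau\Ad(s^{-1})X)\exp p\bigr)^{-1}. \]
Differentiating at $\tau=0$ gives $E_{d\pi(X)\xi}=\widetilde XE_\xi$, where $\widetilde X$ is differentiation in the variable $p$ along the vector
\[ \frac{d}{d\tau}\Big|_{\tau=0}\log\bigl(\exp(-\tau\Ad(s^{-1})X)\exp p\bigr). \]
This vector belongs to $\fd$, because $\fd$ is an ideal, and it depends smoothly on $(x,p)$. By iteration $E_{d\pi(W)\xi}=\widetilde WE_\xi$. Here $\widetilde W$ is a differential operator in $p$ of order at most $r$, whose coefficients are smooth in $(x,p)$ and independent of the representations and vectors.

Apply Lemma~\ref{l:factor} to $Wu=(d\pi(W)\xi)*_\pi\eta$ and $v$. Together with \eqref{eq:unfold} it gives
\[ \int_G\varphi\,(Wu)\,v=\iint\pair{TF(x,p)}{\widetilde WE_\xi(x,p)}\,dx\,dp . \]
The function $TF$ is smooth and supported in $\supp b$. Integrating by parts in $p$ and using the Cauchy--Schwarz inequality, we bound the right-hand side by $C\sum_{|\alpha|\leq r}\norm{\partial_p^\alpha TF}_2$. Lemma~\ref{l:smoothing} completes the proof.
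\end{proof}

\subsection{The admissible directions}
We turn to the converse. The next proof localizes the standard argument that a derivation annihilates an invertible element whose positive and negative powers are bounded.

\begin{lem}[Local form of a derivation]\label{l:form}
Each point of $G$ has an open neighbourhood $\Omega$ with the following property. There are $y_1,\dots,y_m\in C_c^\infty(G)$, and vector fields $\partial_1,\dots,\partial_m$ on $\Omega$ which are smooth combinations of $Z_1,\dots,Z_m$, such that every derivation $D$ on $\FA(G)$ satisfies
\[ D(u,v)=\sum_{i=1}^mD(y_i,v\,\partial_iu)\qquad(u\in C_c^\infty(G),\ v\in C_c^\infty(\Omega)). \]
\end{lem}

\begin{proof}
By left translation we may take the point to be $e$. Use the coordinates $\log g=\sum x_i(g)Z_i$ on a small open neighbourhood $U$ of $e$, and let $\partial_i=\partial/\partial x_i$. By \eqref{eq:BCH},
\begin{equation}\label{eq:additive}
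x_i(gh)=x_i(g)+x_i(h)\qquad(i>m;\ g,h,gh\in U).
\end{equation}
In particular $Z_jx_i=0$ for $j\leq m<i$. So $Z_1,\dots,Z_m$ and $\partial_1,\dots,\partial_m$ span the same subbundle of $TU$.

Take a symmetric open neighbourhood $U_1$ of $e$ with $U_1^2\subseteq U$. Choose real $\xi,\eta\in C_c^\infty(U_1)$ with $\int\xi=1$ and $\eta=1$ near $\supp\xi$. Then
\[ w(g)=(\xi*_\lambda\eta)(g)=\int\xi(h)\eta(gh)\,dh \]
belongs to $C_c^\infty(U)$ and equals $1$ on an open neighbourhood $\Omega$ of $e$. Put $y_i=wx_i$ for $1\leq i\leq d$. For $v\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{eq:chain}
D(wf,v)=\sum_{i=1}^dD(y_i,v\,\partial_if)\qquad(f\in C^\infty(U)).
\end{equation}
Indeed, for polynomials in the coordinates this follows from \eqref{eq:leibniz} and Lemma~\ref{l:local}. Polynomials are dense in $C^\infty(U)$, and both sides are continuous in $f$.

Fix $i>m$ and let $\chi_\tau=e^{\sqrt{-1}\,\tau x_i}$ for $\tau\in\Real$. By \eqref{eq:additive}, $w\chi_\tau=(\overline{\chi_\tau}\xi)*_\lambda(\overline{\chi_\tau}\eta)$. Hence $w\chi_\tau$ and $v\chi_{-\tau}=v\cdot w\chi_{-\tau}$ are bounded in $\FA(G)$, uniformly in $\tau$. But \eqref{eq:chain} gives
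\[ D(w\chi_\tau,v\chi_{-\tau})=\sqrt{-1}\,\tau D(y_i,v). \]
So $D(y_i,v)=0$ for all $v\in C_c^\infty(\Omega)$, and the terms with $i>m$ in \eqref{eq:chain} vanish. Finally $D(u,v)=D(wu,v)$ by Lemma~\ref{l:local}.
\end{proof}

\begin{thm}\label{t:directions}
Let $V$ be a smooth, compactly supported, complex vector field on a Lie group $G$. The form $(u,v)\mapsto\int_G(Vu)v$ on $C_c^\infty(G)$ extends to a derivation on $\FA(G)$ if and only if $V=\sum_{i=1}^m\varphi_iZ_i$ with $\varphi_i\in C_c^\infty(G)$. In that case the same formula on $\FS^\infty(G)$ extends to a derivation on $\FS(G)$.
\end{thm}

\begin{proof}
The form satisfies \eqref{eq:leibniz} by the product rule, so sufficiency and the last assertion follow from Proposition~\ref{p:key}. Conversely, if the form is bounded, Lemma~\ref{l:form} shows that $V=\sum_{i\leq m}(Vy_i)\partial_i$ on each of the sets $\Omega$.
\end{proof}

\subsection{Constructing cyclic derivations}
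Antisymmetry corresponds to $V$ having divergence zero. With two admissible directions we can arrange this inside any open set.

\begin{thm}\label{t:two}
Let $X,Y\in\fd$ and $\psi\in C_c^\infty(G)$. The form
\begin{equation}\label{eq:bracket}
D(u,v)=\int_G\psi\,(Xu\,Yv-Yu\,Xv)\qquad(u,v\in\FS^\infty(G))
\end{equation}
extends to a cyclic derivation on $\FS(G)$. Consequently, if $\dim[\fg,\fg]\geq2$ then $\FA(G)$ is not cyclically amenable.
\end{thm}

\begin{proof}
The form is antisymmetric. Integration by parts gives $D(u,v)=\int_G(Vu)v$, where
\[ V=(Y^\top\psi)X-(X^\top\psi)Y+\psi[X,Y]. \]
As $X,Y,[X,Y]\in\fd$, Theorem~\ref{t:directions} applies. If $X,Y$ are linearly independent, choose real test functions $u,v$ with $Xu\,Yv-Yu\,Xv$ equal to $1$ at $e$. Then $D(u,v)>0$ for any non-zero $\psi\geq0$ supported close enough to $e$.
\end{proof}

This already covers the motion group of the plane, its covering groups and the Gr\'elaud groups, since their derived algebras have dimension two.

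\section{The Heisenberg groups}\label{s:heis}
When $\fd$ is one-dimensional, a cyclic derivation has to be invariant under translation along $\fd$. We show that this is incompatible with boundedness if the translations are central and escape to infinity.

\begin{prop}\label{p:line}
Let $G$ be a connected Lie group whose commutator subgroup is closed, central and isomorphic to $\Real$. Then $\FA(G)$ is cyclically amenable.
\end{prop}

\begin{proof}
The commutator subgroup has Lie algebra $\fd$. Thus $\fd=\Real Z$, and $t\mapsto\exp tZ$ is a closed embedding of $\Real$ in the centre. Let $D$ be a cyclic derivation on $\FA(G)$. By Lemma~\ref{l:form} and a locally finite partition of unity, there is a linear functional $\ell$ on $C_c^\infty(G)$ with
\[ D(u,v)=\ell(v\,Zu)\qquad(u,v\in C_c^\infty(G)). \]
Antisymmetry gives
\[ D(Zu,v)+D(u,Zv)=-D(v,Zu)+D(u,Zv)=-\ell(Zu\,Zv)+\ell(Zv\,Zu)=0. \]
Write $u^t(g)=u(g\exp tZ)$. For a test function $u$, the map $t\mapsto u^t$ is differentiable in $C_c^\infty(G)$, hence in $\FA(G)$, with derivative $Zu^t$. It follows that
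\begin{equation}\label{eq:invariant}
D(u^t,v^t)=D(u,v)\qquad(t\in\Real).
\end{equation}

Now let $u=\xi*_\lambda\eta$ and $v=\xi'*_\lambda\eta'$, where all four vectors are test functions. Functions of this form are dense in $\FA(G)$, so it suffices to prove $D(u,v)=0$. Let $Q$ be a compact set containing the supports of all six functions. After rescaling $Z$, we may assume that the sets $Q\exp(jZ)$, $j\in\mathbb Z$, are pairwise disjoint. Put
\[ \xi_N=N^{-1/2}\sum_{j=1}^N\lambda(\exp jZ)\xi, \]
and define $\eta_N,\xi_N',\eta_N'$ in the same way. By disjointness, these have the same $L^2$-norms as the original vectors. Hence $u_N=\xi_N*_\lambda\eta_N$ and $v_N=\xi'_N*_\lambda\eta'_N$ are bounded sequences in $\FA(G)$. Since $\exp Z$ is central,
\[ u_N=\sum_{|j|<N}\Bigl(1-\frac{|j|}N\Bigr)u^j,\qquad v_N=\sum_{|j|<N}\Bigl(1-\frac{|j|}N\Bigr)v^j , \]
where the superscripts denote translates. Lemma~\ref{l:local} and \eqref{eq:invariant} give
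\[ D(u_N,v_N)=D(u,v)\sum_{|j|<N}\Bigl(1-\frac{|j|}N\Bigr)^2. \]
The last sum is at least $N/4$, while the left-hand side is bounded. Therefore $D(u,v)=0$.
\end{proof}

\begin{thm}\label{t:heis}
Let $G$ be a locally compact group with $G_e\cong\bbH_n\times M$, where $n\geq1$ and $M$ is abelian. Then $\FA(G)$ is cyclically amenable.
\end{thm}

\begin{proof}
By the Gleason--Yamabe theorem \cite[\S4.6]{MZ}, $G$ has an open subgroup $H$ in which every identity neighbourhood contains a compact normal subgroup $K$ with $H/K$ a Lie group. By Corollary~\ref{c:open} it suffices to treat $H$.

For such a $K$, the quotient map $q:H\to H/K$ is proper. The subgroup $q(G_e)$ is dense in $(H/K)_e$ by \cite[(7.12)]{HR}, and it is closed, so the two coincide. The subgroup $[G_e,G_e]\cong\Real$ is closed and central in $G_e$, and it meets the compact group $K$ trivially. So $q$ maps it isomorphically onto a closed central subgroup of $(H/K)_e$, namely the commutator subgroup. By Proposition~\ref{p:line} and Corollary~\ref{c:open}, $\FA(H/K)$ is cyclically amenable.

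The algebra $\FA(H/K)$ is isometrically isomorphic to the subalgebra of $K$-invariant elements of $\FA(H)$ \cite[(3.25)]{Eym}. Let $D$ be a cyclic derivation on $\FA(H)$ and let $u^K,v^K$ be the averages of $u,v\in\FA(H)$ over $K$. Then $D(u^K,v^K)=0$. Taking $K$ small makes $u^K,v^K$ arbitrarily close to $u,v$ in norm, so $D(u,v)=0$.
\end{proof}

\section{Application to arbitrary locally compact groups}\label{s:general}
The Lie groups which map into a locally compact group need not have closed image. Since our derivations are defined on the whole Fourier--Stieltjes algebra, they can be pulled back nonetheless. We only have to check that the result is non-zero.

Let $L$ be a Lie group with Lie algebra $\fl$, let $G$ be locally compact, and let $\iota:L\to G$ be a continuous homomorphism with discrete kernel. Let $\cS$ be the span of the functions $\xi*_\lambda\eta$ with $\xi$ a smooth vector for $\lambda\circ\iota$. This is a dense subspace of $\FA(G)$, stable under complex conjugation and left translation. If $u\in\cS$ then $u\circ\iota\in\FS^\infty(L)$.

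\begin{lem}\label{l:jets}
Every element of $\fl^*$ is the differential at $e$ of $u\circ\iota$ for some real-valued $u\in\cS$.
\end{lem}

\begin{proof}
These differentials form a subspace of $\fl^*$. Suppose they all annihilate $X\in\fl$. By the stability properties of $\cS$, we have $X(u\circ\iota)=0$ on all of $L$, for every $u\in\cS$. Since $\cS$ separates the points of $G$, it follows that $\exp(\Real X)\subseteq\ker\iota$. So $X=0$.
\end{proof}

\begin{prop}[Two sources of cyclic derivations]\label{p:sources}
With $\iota:L\to G$ as above, $\FA(G)$ fails to be cyclically amenable in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim[\fl,\fl]\geq2$;
\item[(ii)] for some non-zero $Z\in[\fl,\fl]$, the closure $C$ of $\iota(\exp\Real Z)$ is compact and central in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), pull back the derivation \eqref{eq:bracket} from $\FS(L)$. By Lemma~\ref{l:jets}, the functions used to prove non-vanishing in Theorem~\ref{t:two} may be replaced by functions $u\circ\iota$, $v\circ\iota$ with $u,v\in\cS$.

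In case (ii), take $\varphi\in C_c^\infty(L)$ with $\varphi\geq0$ and $\varphi(e)>0$. Let $D_0$ be the derivation on $\FS(L)$ given by the vector field $\varphi Z$. Writing $u_c(g)=u(cg)$, define a derivation on $\FA(G)$ by
\[ D(u,v)=\int_CD_0(u_c\circ\iota,v_c\circ\iota)\,dc . \]
For $u,v\in\cS$ we have $D(u,v)+D(v,u)=\int_L\varphi\,Zh$, where $h(l)=\int_C(uv)(c\iota(l))\,dc$. Since $C$ is central and contains $\iota(\exp\Real Z)$, we have $Zh=0$. So $D$ is cyclic.

By Lemma~\ref{l:jets} there is $u=\xi*_\lambda\eta$, with $\xi$ smooth for $\lambda\circ\iota$, such that the function $u'=(d(\lambda\circ\iota)(Z)\xi)*_\lambda\eta$ does not vanish at $e$. Then
\[ D(u,\overline{u'})=\int_C\int_L\varphi(l)\,|u'(c\iota(l))|^2\,dl\,dc>0. \qedhere \]
\end{proof}

Case (ii) includes the reduced Heisenberg group and its solenoidal versions, for which the conclusion is due to \cite[\S6]{CG1} and \cite[\S6]{Los} respectively.

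We shall use four facts from the structure theory of locally compact groups.
\begin{enumerate}
\item[(S1)] If $G$ is connected, there are a compact normal subgroup $K$, a $1$-connected Lie group $L$ and a continuous homomorphism $\iota:L\to G$ such that $(k,l)\mapsto k\iota(l)$ is an open surjective homomorphism $K\times L\to G$ with discrete kernel (\cite[Theorem~11]{Iwa}; see also \cite{HM2}).
\item[(S2)] Every non-abelian compact connected group receives a continuous homomorphism from $\SU(2)$ with discrete kernel (a consequence of \cite[Theorem~9.19]{HM}; see the proof of \cite[Lemma~1]{Los}).
\item[(S3)] A continuous homomorphism from $\Real$ to a locally compact group is a closed embedding or has relatively compact range \cite[(9.1)]{HR}.
\item[(S4)] A continuous homomorphism into $\Real$ from a closed subgroup of a locally compact abelian group extends to one on the whole group \cite[(24.36)]{HR}.
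\end{enumerate}

\begin{prop}\label{p:necessary}
Let $G$ be a non-abelian, connected, locally compact group such that $\FA(G)$ is cyclically amenable. Then $G\cong\bbH_n\times M$ with $n\geq1$ and $M$ abelian.
\end{prop}

\begin{proof}
Take $K$, $L$ and $\iota$ as in (S1). By (S2) and Proposition~\ref{p:sources}(i), $K_e$ is abelian. The normal subgroup $K_e\iota(L)$ is dense in $G$, because the quotient by its closure is connected and is also a quotient of the profinite group $K/K_e$. Now $K_e$ commutes with this dense subgroup, so it is central. Hence $K$ commutes with $K_e\iota(L)$, and it is central too.

As $G=K\iota(L)$ is non-abelian, so is $\fl$. By Proposition~\ref{p:sources}(i), $[\fl,\fl]=\Real Z$ for some $Z\neq0$.

Suppose that $Z$ is not central in $\fl$, and choose $X$ with $[X,Z]=Z$. The subalgebra spanned by $X$ and $Z$ gives a continuous homomorphism from the $ax+b$ group to $G$, which in global coordinates is $j(b,t)=\iota(\exp bZ\exp tX)$. The subgroup $\iota^{-1}(K)$ is discrete, being the projection of a discrete subgroup of $K\times L$ along a compact factor. So $G/K\cong L/\iota^{-1}(K)$ is a Lie group with Lie algebra $\fl$. In its adjoint representation, $j(b,t)$ sends $Z$ to $e^tZ$ and $X$ to $X-bZ$. Therefore $j$ is injective and proper, and $G$ has a closed $ax+b$ subgroup. The Fourier algebra of that group is not cyclically amenable \cite[\S4]{CG1}, a contradiction.

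Thus $Z$ is central in $\fl$. The bracket is an alternating form times $Z$, with $Z$ in the radical of the form. A symplectic basis then shows that $L=\bbH_n\times\Real^a$, where $n\geq1$ and $\exp\Real Z$ is the centre of $\bbH_n$. The subgroup $C=\iota(\exp\Real Z)$ lies in the centre $Z(G)$. By Proposition~\ref{p:sources}(ii) and (S3), $C$ is closed and $\iota:\exp\Real Z\to C$ is a topological isomorphism. By (S4), $Z(G)=C\times M$ for some closed subgroup $M$.

Consider the continuous homomorphism $\bbH_n\times M\to G$, $(h,z)\mapsto\iota(h)z$. It is onto, since $K$ and $\iota(\Real^a)$ lie in $Z(G)=CM$. To see that it is injective, suppose $\iota(h)\in M$. Then $\iota$ annihilates every commutator of $h$ with an element of $\bbH_n$. These commutators lie in $\exp\Real Z$, so they are trivial, and $h\in\exp\Real Z$. Hence $\iota(h)\in C\cap M=\{e\}$, and $h=e$. Both groups are locally compact and $\sigma$-compact, so the map is an isomorphism by the open mapping theorem \cite[(5.29)]{HR}.
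\end{proof}

\begin{thm}[Classification]\label{t:main}
Let $G$ be a locally compact group. Then $\FA(G)$ is cyclically amenable if and only if $G_e$ is abelian, or $G_e\cong\bbH_n\times M$ for some $n\geq1$ and some connected, locally compact abelian group $M$.
\end{thm}

\begin{proof}
If $\FA(G)$ is cyclically amenable then so is $\FA(G_e)$, and Proposition~\ref{p:necessary} applies unless $G_e$ is abelian. Conversely, when $G_e$ is abelian $\FA(G)$ is weakly amenable \cite[Theorem~3.3]{FR}. The remaining case is Theorem~\ref{t:heis}.
\end{proof}

The necessary condition of \cite[\S5]{CG1} can now be replaced by a list.

\begin{cor}
The $1$-connected Lie groups with cyclically amenable Fourier algebra are exactly $\Real^a$ and $\bbH_n\times\Real^a$, for $a\geq0$ and $n\geq1$.
\end{cor}

\begin{rem}[Losert's theorem]
Suppose $G_e$ is non-abelian. By (S1), (S2) and the first paragraph of the proof of Proposition~\ref{p:necessary}, there is a homomorphism $\iota:L\to G$ with discrete kernel and $\fl$ non-abelian. Choose $0\neq Z\in[\fl,\fl]$ and pull back the derivation given by $\varphi Z$. By Lemma~\ref{l:jets}, this is non-zero for suitable $\varphi$. We recover the theorem of \cite{Los} that $\FA(G)$ is not weakly amenable.
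\end{rem}

\section{Cocycles of higher degree}\label{s:higher}

\begin{dfn}
An \dt{alternating $k$-cocycle} on a commutative Banach algebra $A$ is a bounded multilinear form $\tau(f_0,\dots,f_k)$ which is alternating in $f_1,\dots,f_k$, and for which $(f_1,f_0)\mapsto\tau(f_0,f_1,\dots,f_k)$ is a derivation whenever $f_2,\dots,f_k$ are fixed. It is \dt{cyclic} if it is alternating in all $k+1$ variables.
\end{dfn}

By \cite[Theorem~2.5 and Proposition~2.9]{J97}, these are the alternating Hochschild cocycles with values in $A^*$, and a non-zero one represents a non-zero class in $H^k(A,A^*)$. In this section $G$ is a Lie group with non-abelian Lie algebra, and $r=r(\fg)$.

\subsection{A multilinear estimate}
We need the following results of Nelson \cite{Nel}, applied to the connected Lie subgroup $N$ with Lie algebra $\fd$, in its Lie group topology. For a representation $\pi$ of $N$, the operator $d\pi(1-\sum_{i\leq m}Z_i^2)$ is essentially self-adjoint on the smooth vectors. If $\Lambda\geq1$ is its closure, every vector in the domain of all powers of $\Lambda$ is smooth. Moreover, for each word $W$ of length at most $2s$,
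\[ \norm{d\pi(W)\zeta}\leq C_W\norm{\Lambda^s\zeta}\qquad(\zeta\text{ smooth}). \]
Taking direct sums shows that $C_W$ can be chosen independently of $\pi$.

For $j\geq0$ let $Q_j$ be the spectral projection of $\Lambda^{1/2}$ for $[2^j,2^{j+1})$. If $W$ has length $s$, then $\norm{d\pi(W)\zeta}^2=|\pair{d\pi(W_1)\zeta}{\zeta}|$ for a word $W_1$ of length $2s$. Hence
\begin{equation}\label{eq:bernstein}
\norm{d\pi(W)\zeta}\leq C2^{js}\norm\zeta\qquad(\zeta\in Q_j\cH_\pi).
\end{equation}

\begin{prop}\label{p:multi}
Let $1\leq k\leq r$, let $X_1,\dots,X_k\in\fd$ and let $\varphi\in C_c^\infty(G)$. Then there is a constant $C$ such that
\[ \Bigl|\int_G\varphi\,f_0\,(X_1f_1)\cdots(X_kf_k)\Bigr|\leq C\prod_{i=0}^k\norm{f_i}_\FS\qquad(f_0,\dots,f_k\in\FS^\infty(G)). \]
\end{prop}

\begin{proof}
By Proposition~\ref{p:key} we may assume $k\geq2$. Let $\pi$ be a representation of $G$, let $\eta$ be a unit vector which is smooth for $G$, and let $\zeta\in Q_j\cH_\pi$. For $X\in\fd$ and $h\in\FS^\infty(G)$ we claim that
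\begin{equation}\label{eq:two}
\norm{X(\zeta*_\pi\eta)}_\FS\leq C2^j\norm\zeta,\qquad
\Bigl|\int_G\varphi\,X(\zeta*_\pi\eta)\,h\Bigr|\leq C2^{j(1-r)}\norm\zeta\norm h_\FS .
\end{equation}
The first bound follows from \eqref{eq:bernstein}. For the second, write $\zeta=\Lambda^r\zeta'$, where $\zeta'\in Q_j\cH_\pi$ and $\norm{\zeta'}\leq2^{-2jr}\norm\zeta$. The operator $X(1-\sum_{i\leq m}Z_i^2)^r$ is a linear combination of products $W'W''$ of words, with $W'$ of length at most $r$ and $W''$ of length at most $r+1$. So $X(\zeta*_\pi\eta)$ is the same combination of the functions $W'\bigl((d\pi(W'')\zeta')*_\pi\eta\bigr)$. By \eqref{eq:bernstein},
\[ \norm{d\pi(W'')\zeta'}\leq C2^{j(r+1)}2^{-2jr}\norm\zeta, \]
and Proposition~\ref{p:key}, applied to each $W'$, proves the claim.

The integral in the statement is continuous for the supremum norm in each argument separately. So it suffices to bound it when $\norm{f_0}_\FS=1$ and $f_i=\xi_i*_{\pi_i}\eta_i$ for $i\geq1$, where $\eta_i$ is a smooth unit vector and $\xi_i$ is a unit vector with only finitely many non-zero components $Q_j\xi_i$. Put $a_i(j)=\norm{Q_j\xi_i}$, so that $\sum_ja_i(j)^2=1$.

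Expand the integral as a finite sum over $(j_1,\dots,j_k)$. By symmetry it is enough to treat the terms in which $j_1$ is a largest index. Apply the second bound of \eqref{eq:two} to the factor with $i=1$, and the first bound to the others. Since $1-r\leq1-k$, the sum of the absolute values of these terms is at most
\[ C\sum_{j_2,\dots,j_k\leq j_1}a_1(j_1)\prod_{i=2}^k2^{j_i-j_1}a_i(j_i)
\leq2^{k-2}C\sum_{j_2\leq j_1}2^{j_2-j_1}a_1(j_1)a_2(j_2)\leq2^{k-1}C . \]
The last step uses the Cauchy--Schwarz inequality for each fixed value of $j_1-j_2$.
\end{proof}

\subsection{Constructing the cocycles}
The formulas below are the usual Hochschild and cyclic cocycles attached to de Rham currents \cite{Con}. What we add is their continuity in the Fourier algebra norm.

\begin{thm}\label{t:higher}
Let $G$ be a Lie group with non-abelian Lie algebra $\fg$, and let $m=\dim[\fg,\fg]$.
\begin{enumerate}
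\item[(i)] If $1\leq k\leq\min(r(\fg),m)$, there is a non-zero alternating $k$-cocycle on $\FA(G)$. If also $k<m$, it can be chosen cyclic.
\item[(ii)] If $k>m$, every alternating $k$-cocycle on $\FA(G)$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For test functions $\psi,f_0,\dots,f_k$, put
\[ \tau(f_0,\dots,f_k)=\int_G\psi\,f_0\det(Z_if_j)_{1\leq i,j\leq k}. \]
By Proposition~\ref{p:multi} this extends to an alternating $k$-cocycle. If $k<m$, put $X_i=Z_{i+1}$ for $0\leq i\leq k$, and define
\[ \tau'(f_0,\dots,f_k)=\int_G\psi\det(X_if_j)_{0\leq i,j\leq k}, \]
which is alternating in all variables. The determinant equals $d\beta(X_0,\dots,X_k)$, where $\beta=f_0\,df_1\wedge\dots\wedge df_k$. Cartan's formula for $d\beta$ and integration by parts give
\begin{align*}
\tau'(f_0,\dots,f_k)={}&\sum_i(-1)^i\int_G(X_i^\top\psi)\,\beta(X_0,\dots,\widehat{X_i},\dots,X_k)\\
&+\sum_{i<j}(-1)^{i+j}\int_G\psi\,\beta([X_i,X_j],X_0,\dots,\widehat{X_i},\dots,\widehat{X_j},\dots,X_k).
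\end{align*}
All vector fields here lie in $\fd$, so each term extends to an alternating $k$-cocycle by Proposition~\ref{p:multi}. To make $\tau$ or $\tau'$ non-zero, choose real $f_j$ for which the function multiplying $\psi$ in its definition equals $1$ at $e$, and then a non-zero $\psi\geq0$ supported near $e$.

(ii) Let $\tau$ be an alternating $k$-cocycle. By density and a partition of unity, it suffices to evaluate it on test functions with $f_0$ supported in one of the sets $\Omega$ of Lemma~\ref{l:form}. Applying that lemma to $f_1,\dots,f_k$ in turn, we get
\[ \tau(f_0,\dots,f_k)=\sum_{i_1,\dots,i_k\leq m}\tau(f_0\,\partial_{i_1}f_1\cdots\partial_{i_k}f_k,\ y_{i_1},\dots,y_{i_k}). \]
When $k>m$ every term has a repeated index, and so vanishes.
\end{proof}

\begin{cor}
Let $n\geq2$ and let $G$ be $\SU(n)$ or $\SL_n(\Real)$. For $1\leq k\leq n-1$ there is a non-zero, cyclic, alternating $k$-cocycle on $\FA(G)$. In particular $H^k(\FA(G),\FA(G)^*)\neq0$.
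\end{cor}

\begin{proof}
Here $\fd=\fg$ and $m=n^2-1>n-1$. The Killing form identifies a non-zero $\omega\in\fg^*$ with a non-zero traceless matrix $Y$, and the rank of $\omega([\cdot,\cdot])$ is the rank of $\ad Y$. The centralizer of a non-scalar complex $n\times n$ matrix has dimension at most $(n-1)^2+1$. So this rank is at least $2n-2$, and $r(\fg)\geq n-1$.
\end{proof}

\begin{cor}
Let $G$ be the direct product of $n$ copies of $\bbH_n$, and let $k\geq1$. Then $\FA(G)$ has a non-zero alternating $k$-cocycle if and only if $k\leq n$.
\end{cor}

\begin{proof}
Here $m=n$. The form attached to $\omega\in\fd^*=\Real^n$ has rank $2n$ times the number of non-zero coordinates of $\omega$, so $r(\fg)=n$.
\end{proof}

\section{Closing remarks}
Weak amenability of the Fourier algebra of a Lie group depends only on its Lie algebra. Theorem~\ref{t:main} shows that cyclic amenability does not, since it holds for $\bbH_1$ and fails for the reduced Heisenberg group. Nor is it preserved by direct products, since it fails for $\bbH_1\times\bbH_1$.

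Theorem~\ref{t:higher} determines the top degree of an alternating cocycle when $r(\fg)\geq m$. We have not determined it in general. The lower bound $\min(r(\fg),m)$ is not always sharp: Choi's construction \cite{Ch} gives a non-zero alternating $2$-cocycle for $\SU(2)\times\SU(2)$, where $r(\fg)=1$. Our proof estimates the terms of a determinant one by one, and so takes no advantage of cancellation between them. A natural next case is that of alternating $3$-cocycles on $\FA(\SU(3))$.

\appendix
\section{Appendix: proof of Proposition~\ref{p:hormander}}
This is the argument of \cite{Hor}, with the additional variables treated as parameters. Using a partition of unity and permuting coordinates, write $z=(z',z'')$ and $w=(w',w'')$ with $z',w'\in\Real^\rho$. We may assume that $a$ is supported in the interior of a closed box in $O$, on which $\partial_{z'}\partial_{w'}\Phi$ is as close as we wish to a fixed invertible matrix. Put
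\[ \Psi=\Phi(z_1',z'',w)-\Phi(z_2',z'',w). \]
On the box we then have $|\nabla_{w'}\Psi|\geq c|z_1'-z_2'|$ for some $c>0$, and every $w'$-derivative of $\Psi$ is $O(|z_1'-z_2'|)$. These bounds are uniform in $z''$ and $w''$.

Fix $z'',w''$, and let $S$ be the operator on $L^2(\Real^\rho)$ with kernel $e^{iR\Phi}a$. The kernel of $SS^*$ is
\[ \int e^{iR\Psi}\,a(z_1',z'',w)\,\overline{a(z_2',z'',w)}\,dw' . \]
Integrating by parts $\rho+1$ times along $\nabla_{w'}\Psi$ bounds it by $C(1+R|z_1'-z_2'|)^{-\rho-1}$. Schur's test gives $\norm S^2\leq CR^{-\rho}$, uniformly in $z''$ and $w''$. These variables range over bounded sets, so the inequalities of Minkowski and Cauchy--Schwarz give the stated bound for the original operator. \hfill$\Box$

\end{document}
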